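# Dimension-Free Accuracy of Information Relaxation Bounds for Controlled Markov Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Information relaxation bounds the value of a stochastic control problem by revealing the noise to the controller and charging a penalty built from an approximate value function. Strong duality does not say how tight this bound is when the approximation is accurate only on average, as is usual in high dimension. We answer this question for drift-controlled diffusions with additive nondegenerate noise, with constants independent of the dimension. If the Hamiltonian is smooth, the duality gap is of second order in the Hamilton–Jacobi–Bellman residual, and almost of second order in its $L^2$ norm. The gap of an $\varepsilon$-optimal feedback policy, penalized with its own value function, then lies between $\varepsilon$ and $C_\theta\varepsilon^\theta$ for every $\theta<1$. For general Hamiltonians this gap is $O(1/\log(1/\varepsilon))$, and no better dimension-free rate holds. The proofs rest on a new inequality: the entropy bound that Girsanov's theorem gives for adapted drifts remains true, on time average, for drifts that anticipate the entire Brownian path.

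## I. Introduction

High-dimensional stochastic control problems are solved approximately, so one needs a way to judge the resulting policy. Simulating the policy gives a lower bound on the optimal reward. The information relaxation method of Rogers [1] and Brown, Smith and Sun [2] supplies an upper bound: the controller sees the future noise, pays a penalty for using it, and solves one deterministic problem per sample path. See [3] for a survey, and Davis and Burstein [4] for an earlier Lagrangian approach to diffusions.

Ye and Zhou [5] developed this duality for controlled Markov diffusions. They identified an optimal penalty built from the value function, and proposed replacing that function by an approximation and reading the duality gap as a measure of policy quality. A small gap does prove that the policy is good. A large gap is ambiguous, since the fault may lie with the policy or with the penalty.

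There is a specific reason to fear the second possibility. An approximate value function is fitted on simulated states, and may be poor on a set of tiny probability. A controller who knows the future noise can steer toward that set, and in high dimension it has many directions in which to do so. This raises three questions.

- Does a penalty that is accurate only on average give a tight bound, uniformly in the dimension?
- If so, what is the order of the duality gap in terms of the approximation error?
- Does a nearly optimal policy always have a small gap under the penalty built from its own value function?

Later work has made the duality much more general. Diehl, Friz and Gassiat [6] used rough paths and treated nonsmooth value functions. Henry-Labordère, Litterer and Ren [7] proved convergence of a discretized dual scheme. Bank and de Feo [8] covered controlled volatility, and Bank, Dause, de Feo and Friz [9] covered random coefficients. Laurière and Yang [10] computed dual bounds in high dimension from neural network penalties. The general accuracy estimate that this theory provides comes from maximizing the Hamilton–Jacobi–Bellman (HJB) residual over the whole state space [8]. It is of first order and in the supremum norm.

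Estimates in the mean are known when the dual controller cannot move the state. In optimal stopping, Doob's inequality bounds the dual error by the $L^2$ error of the martingale [11]. They are also known for primal quantities, where the residual is evaluated along non-anticipative trajectories; see, e.g., [12]. We know of no such estimate for the anticipative inner problem.

On the probabilistic side, the closest result is due to Davie [13]. He showed by chaining, in fixed dimension, that all Lipschitz perturbations of a Brownian path spend little time in a given open set of small measure. Catellier and Gubinelli [14] developed related averaging estimates, and Wresch [15] treated infinite dimensions for drifts with rapidly decaying components. We use an entropy argument in place of chaining, and the dimension does not enter it.

Our contributions are the following.

- **An entropy bound under perfect information** (Theorem 1). For an arbitrary anticipating drift, the time integral of the relative entropies of the marginals is at most a universal multiple of the energy of the drift.
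- **Accuracy of the dual bound** (Theorems 2 and 3). The gap is controlled by the residual $r$ averaged over uncontrolled paths. For smooth Hamiltonians it is at most $C\|r\|_2^{2\theta}\|r\|_\infty^{2-2\theta}$ for every $\theta<1$.
- **A converse to weak duality** (Theorem 4). Every nearly optimal feedback policy is certified by its own penalty. The rate is nearly linear for smooth Hamiltonians and logarithmic in general. Examples show that the logarithm and the order two cannot be improved.

Section II sets up the dual bound and proves the entropy inequality. Section III contains the accuracy results and the examples, and Section IV concludes. Two technical proofs are in the Appendix.

## II. Controlled Markov Diffusions and Their Dual Bounds

### A. The Model and the Hamilton–Jacobi–Bellman Residual

Fix $T>0$ and $x_0\in\mathbb R^n$, and let $w$ be an $n$-dimensional Brownian motion. The state and the reward are

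$$dx_t=[Ax_t+b(t,x_t,u_t)]\,dt+dw_t,\qquad J(\mathbf u)=\mathbb E\Big[\Lambda(x_T)+\int_0^Tg(t,x_t,u_t)\,dt\Big].\tag{1}$$

A constant invertible volatility matrix is removed by a linear change of variables, after which the assumptions below are imposed.

**Assumption 1.** The matrix $A+A^\top$ is negative semidefinite, and the control set $\mathcal U$ is a compact metric space. The functions $b$ and $g$ are Borel, continuous in $u$, and satisfy $|b|,|g|\le B$. The function $\Lambda$ is $B$-Lipschitz. Finally, $b$ is Lipschitz in $x$ uniformly in $(t,u)$, with an arbitrary constant.

A *non-anticipative strategy* is a progressively measurable control on some filtered probability space on which $w$ is a Brownian motion. A *feedback policy* is a Borel map $\pi:[0,T]\times\mathbb R^n\to\mathcal U$. It defines such a strategy through the weak solution given by Girsanov's theorem, and we write $\mathbb E^\pi$ for the corresponding expectation. The Hamiltonian is

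$$H(t,x,p)=\max_{u\in\mathcal U}\{g(t,x,u)+b(t,x,u)\cdot p\}.$$

Some of our results use the following additional condition.

**Assumption 2 (smooth Hamiltonian).** $H$ is differentiable in $p$, $\nabla\Lambda$ is $L$-Lipschitz, and

$$|H(t,x,p)-H(t,x',p)|\le L(1+|p|)|x-x'|,$$
$$|\nabla_pH(t,x,p)-\nabla_pH(t,x',p')|\le L|p-p'|+L(1+|p|)|x-x'|.$$

For example, the conditions on $H$ hold if $\mathcal U$ is convex, $b=b_0(t,x)+u$ and $g=g_0(t,x)-c(u)$, where $b_0,g_0$ are Lipschitz in $x$ and $c$ is strongly convex.

Throughout, $C$ denotes a constant depending only on $B,T$ and, where they occur, on $L$ and the parameters $M,\theta$ below. **It never depends on $n$, $A$, $x_0$ or $\mathcal U$.**

Let $y$ be the uncontrolled process, $dy_t=Ay_t\,dt+dw_t$ with $y_0=x_0$. Denote its semigroup by $P_t$ and its generator by $\mathcal L=\frac12\Delta+Ax\cdot\nabla$. Since $\|e^{tA}\|\le1$, the law $\gamma_t=N(\bar y_t,\Sigma_t)$ of $y_t$ satisfies $0\prec\Sigma_t\preceq tI$ for $t>0$. For a function $f(t,x)$ we put

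$$\|f\|_p^p=\mathbb E\int_0^T|f(t,y_t)|^p\,dt,\qquad \|f\|_\infty=\sup|f|.$$

**Definition 1.** The class $\mathcal C$ of *approximate value functions* consists of the functions

$$\varphi(t,\cdot)=P_{T-t}\Lambda+\int_t^TP_{s-t}\,q(s,\cdot)\,ds,$$

each given together with a bounded Borel function $q$. The *residual* and the *local loss* of $\varphi$ are

$$r_\varphi=H(t,x,\nabla\varphi)-q,\qquad \ell_\varphi(t,x,u)=H(t,x,\nabla\varphi)-g(t,x,u)-b(t,x,u)\cdot\nabla\varphi\ \ge 0.$$

A *greedy policy* $\pi_\varphi$ is a feedback policy along which $\ell_\varphi=0$.

Greedy policies exist by the measurable maximum theorem, and $\nabla\varphi$ is bounded (Appendix A). By Itô's formula, $\mathcal C$ contains every $C^{1,2}$ function with terminal value $\Lambda$, bounded gradient and bounded HJB residual

$$r_\varphi=\partial_t\varphi+\mathcal L\varphi+H(t,x,\nabla\varphi).$$

### B. Review of the Dual Formulation

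Given a continuous path $\mathbf w$ and any measurable $\mathbf u:[0,T]\to\mathcal U$, the state equation in (1) has a unique solution. The *value function-based penalty* is

$$h_\varphi(\mathbf u,\mathbf w)=\Lambda(x_T)-\varphi(0,x_0)+\int_0^T[q-b\cdot\nabla\varphi](t,x_t,u_t)\,dt .$$

For smooth $\varphi$ this is the penalty of [5, Theorem 5], with $\varphi$ in place of the value function, written with ordinary integrals as in [6], [8]. The *dual bound* is

$$\begin{aligned}\mathcal D(\varphi)&=\mathbb E\sup_{\mathbf u}\Big\{\Lambda(x_T)+\int_0^Tg\,dt-h_\varphi(\mathbf u,\mathbf w)\Big\}\\&=\varphi(0,x_0)+\mathbb E\sup_{\mathbf u}\int_0^T[r_\varphi(t,x_t)-\ell_\varphi(t,x_t,u_t)]\,dt .\end{aligned}\tag{2}$$

Each pathwise supremum in this paper is the supremum of a jointly Borel function over a Polish space. It is therefore universally measurable and has universally measurable near-maximizers [16, Propositions 7.47 and 7.50]. In particular, $\mathbb E\sup$ equals the supremum of expectations over all anticipating choices.

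The next lemma collects standard facts. Appendix A proves them with dimension-free constants.

**Lemma 1.** Suppose Assumption 1 holds.

(a) If $\varphi\in\mathcal C$ and $\mathbf u$ is non-anticipative, then $h_\varphi=\int_0^T\nabla\varphi(t,x_t)\cdot dw_t$. Hence

$$J(\mathbf u)=\varphi(0,x_0)+\mathbb E\int_0^T[r_\varphi(t,x_t)-\ell_\varphi(t,x_t,u_t)]\,dt.\tag{3}$$

(b) There is $V\in\mathcal C$ with $r_V=0$. For each feedback policy $\pi$ there is $V^\pi\in\mathcal C$ with $r_{V^\pi}(t,x)=\ell_{V^\pi}(t,x,\pi(t,x))$. Their gradients are bounded by $C$. Under Assumption 2, $\nabla V(t,\cdot)$ is $C$-Lipschitz.

(c) For $\varphi\in\mathcal C$ and $p\in\{2,\infty\}$, we have $\|\nabla(\varphi-V)\|_p\le C\|r_\varphi\|_p$.

(d) Let $\mathbb E_1,\mathbb E_2$ refer, in either order, to the law of the path $y$ and the law of the state path under a feedback policy. For every measurable path functional $F\ge0$ and $\theta\in(0,1)$,

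$$\mathbb E_1F\le C(\mathbb E_2F)^\theta(\mathbb E_2F^2)^{(1-\theta)/2}.$$

By (3), $V(0,x_0)=J(\pi_V)$ is the optimal value, and $V^\pi(0,x_0)=J(\pi)$. Comparing (2) and (3) gives weak duality:

$$J(\pi_\varphi)\le V(0,x_0)\le\mathcal D(\varphi).$$

We study the *duality gap*

$$G(\varphi)=\mathcal D(\varphi)-J(\pi_\varphi).$$

The supremum-norm estimate mentioned in the Introduction reads $G(\varphi)\le2T\|r_\varphi\|_\infty$.

### C. An Entropy Bound under Perfect Information

Write $\mathrm{Ent}(\mu|\gamma)$ for relative entropy. We shall use the entropy inequality

$$\int f\,d\mu\le\mathrm{Ent}(\mu|\gamma)+\log\int e^f\,d\gamma\qquad(f\text{ bounded}).\tag{4}$$

For $v\in L^2([0,T];\mathbb R^n)$, let

$$\|v\|^2=\int_0^T|v_t|^2dt,\qquad k^v_t=\int_0^te^{(t-s)A}v_s\,ds .$$

Thus $y+k^v$ is the state produced by the additional drift $v$. If $v$ is adapted, Girsanov's theorem bounds the entropy of the law of this path by $\frac12\mathbb E\|v\|^2$. If $v$ anticipates, that entropy may be infinite. The following part of the bound survives.

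**Theorem 1 (Entropy Bound).** Suppose $A+A^\top\preceq0$. Let $v$ be any measurable process on the same probability space as $w$, not necessarily adapted, and let $\mu_t$ be the law of $y_t+k_t^v$. Then, in every dimension,

$$\int_0^T\mathrm{Ent}(\mu_t|\gamma_t)\,\frac{dt}{t}\le4\,\mathbb E\|v\|^2.\tag{5}$$

The proof uses two known facts. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^N$, and let $X\sim\mu$ have a finite second moment. Let $\mu^s$ be the law of $e^{-s}X+\sqrt{1-e^{-2s}}X'$, where $X'\sim\gamma$ is independent of $X$. Then

$$\int_0^\infty\mathrm{Ent}(\mu^s|\gamma)\,ds\le\tfrac12W_2(\mu,\gamma)^2,\tag{6}$$

$$\mathrm{Ent}(\mu|\gamma)=\int_0^\infty\!\!\int\Big|\nabla\log\frac{d\mu^s}{d\gamma}\Big|^2d\mu^s\,ds .\tag{7}$$

Here $W_2$ is the quadratic Wasserstein distance. Inequality (6) follows by integrating the evolution variational inequality

$$\tfrac12\tfrac{d}{ds}W_2(\mu^s,\gamma)^2+\mathrm{Ent}(\mu^s|\gamma)\le0$$

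for the Ornstein–Uhlenbeck flow [17, Sections 11.1–11.2]. Identity (7) is the integrated de Bruijn identity [18], [19, Section 5.2]; both sides may be infinite.

We apply (6) to the whole path and (7) to each marginal. The link between them is a bound on the Fisher information of the marginals by the entropy of the path. Such bounds go back to Föllmer [20], and we derive ours by a Feynman–Kac argument of the kind used by Wu [21].

*Proof of Theorem 1.* Assume $\mathbb E\|v\|^2<\infty$. Let $w'$ be a Brownian motion independent of $(w,v)$. For $s>0$ put

$$\bar w_t=w_t+\int_0^tv_\tau\,d\tau,\qquad \bar w^s=e^{-s}\bar w+\sqrt{1-e^{-2s}}\,w'.$$

Let $\nu^s$ be the law of the path $\bar w^s$, and let $\mathbb W$ be Wiener measure. Let $x^s$ solve $dx^s_t=Ax^s_t\,dt+d\bar w^s_t$ with $x_0^s=x_0$, and let $\mu_t^s$ be the law of $x_t^s$. By linearity,

$$x_t^s-\bar y_t=e^{-s}(y_t+k_t^v-\bar y_t)+\sqrt{1-e^{-2s}}\,\xi_t,\tag{8}$$

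where $\xi_t\sim N(0,\Sigma_t)$ is independent of $(w,v)$. In particular,

$$\zeta^s(t,x)=\nabla\log\frac{d\mu_t^s}{d\gamma_t}(x)$$

is well defined and continuous on $(0,T)\times\mathbb R^n$.

*Step 1: entropy of the smoothed path.* Take the grid of mesh $\delta=2^{-j}T$, and divide the increments of a path on this grid by $\sqrt\delta$. For $w$ this gives a standard Gaussian vector. For $\bar w$ it gives a vector whose squared distance from the first is at most $\|v\|^2$, by Cauchy–Schwarz.

Apply (6) to this finite-dimensional law. As $j\to\infty$, the entropies of the projections of $\nu^s$ increase to $\mathrm{Ent}(\nu^s|\mathbb W)$, because the grids generate the Borel $\sigma$-algebra of path space. Monotone convergence gives

$$\int_0^\infty\mathrm{Ent}(\nu^s|\mathbb W)\,ds\le\tfrac12\mathbb E\|v\|^2.\tag{9}$$

*Step 2: Fisher information of the marginals.* We claim that

$$\int_0^T\!\!\int|\zeta^s|^2\,d\mu_t^s\,dt\le8\,\mathrm{Ent}(\nu^s|\mathbb W).\tag{10}$$

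Fix $\Psi\in C_c^\infty((0,T)\times\mathbb R^n;\mathbb R^n)$. Writing $\gamma_t$ also for its density, set

$$\kappa=-\gamma_t^{-1}\operatorname{div}(\gamma_t\Psi)-2|\Psi|^2,\qquad \Phi(t,x)=\mathbb E\Big[\exp\int_t^T\kappa(\tau,y_\tau)\,d\tau\,\Big|\,y_t=x\Big].$$

The function $\kappa$ is smooth with compact support. Hence $\Phi$ is smooth and bounded, has bounded spatial derivatives, and solves $\partial_t\Phi+\mathcal L\Phi+\kappa\Phi=0$. Itô's formula and integration by parts give

$$\frac d{dt}\mathbb E\,\Phi(t,y_t)^2=\int\big(|\nabla\Phi|^2-2\kappa\Phi^2\big)\,d\gamma_t=\int|\nabla\Phi-2\Phi\Psi|^2\,d\gamma_t\ge0 .$$

Since $\Phi(T,\cdot)=1$, it follows that

$$\mathbb E\exp\int_0^T\kappa(t,y_t)\,dt=\Phi(0,x_0)\le1.$$

The path $x^s$ is the same function of $\bar w^s$ as $y$ is of $w$. So (4), applied on path space, yields

$$\mathrm{Ent}(\nu^s|\mathbb W)\ge\int_0^T\!\!\int\kappa\,d\mu_t^s\,dt=\int_0^T\!\!\int\big(\Psi\cdot\zeta^s-2|\Psi|^2\big)\,d\mu_t^s\,dt .$$

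Replace $\Psi$ by a scalar multiple and optimize over the scalar. This shows that the functional $\Psi\mapsto\iint\Psi\cdot\zeta^s\,d\mu_t^s\,dt$ has norm at most $(8\,\mathrm{Ent}(\nu^s|\mathbb W))^{1/2}$ with respect to $L^2(d\mu_t^s\,dt)$. The test fields $\Psi$ are dense in this space, so (10) follows.

*Step 3: removing the smoothing.* By (8), we may apply (7) after the change of variables $x\mapsto\Sigma_t^{-1/2}(x-\bar y_t)$. This gives

$$\mathrm{Ent}(\mu_t|\gamma_t)=\int_0^\infty\!\!\int|\Sigma_t^{1/2}\zeta^s|^2\,d\mu_t^s\,ds\le t\int_0^\infty\!\!\int|\zeta^s|^2\,d\mu_t^s\,ds .$$

Divide by $t$, integrate over $(0,T)$, and use (10) and then (9). ∎

**Remark 1.** Take $A=0$.

1) The time average is necessary. A constant anticipating drift of arbitrarily small energy moves $y_T$ to the nearest point of a fine lattice, and then $\mathrm{Ent}(\mu_T|\gamma_T)=\infty$. For the same reason, Definition 1 requires the terminal condition to hold exactly.

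2) For deterministic $v$, the left side of (5) is $\frac12\int_0^T|k_t^v|^2t^{-2}dt$. The sharp Hardy inequality then shows that the constant $4$ cannot be replaced by one smaller than $2$.

## III. Accuracy of the Dual Bound

### A. General Hamiltonians

Theorem 1 limits the time that any controller can spend in a set of small probability. This answers the first question.

**Theorem 2 (Stability in the Mean).** Suppose Assumption 1 holds. Let $\varphi\in\mathcal C$ and $r=r_\varphi$. For every $\alpha>0$,

$$G(\varphi)\le\frac2\alpha\Big(4B^2T^2+\int_0^T\log\mathbb E\,e^{\alpha|r(t,y_t)|}\,dt\Big).$$

In particular, if $\|r\|_\infty\le M$, then

$$G(\varphi)\le\frac{2MT(4B^2T+1)}{\log(1+MT/\|r\|_1)}.\tag{11}$$

*Proof.* By (2), (3) and $\ell_\varphi\ge0$,

$$G(\varphi)\le2\sup\mathbb E\int_0^T|r(t,x_t)|\,dt,$$

where the supremum is over all random controls, anticipating or not. For any such control, $x=y+k^v$ with $v_t=b(t,x_t,u_t)$. Theorem 1 gives $\int_0^T\mathrm{Ent}(\mu_t|\gamma_t)\,dt\le4B^2T^2$. Applying (4) to $\alpha|r(t,\cdot)|$ proves the first bound.

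By convexity, $e^{\alpha|r|}\le1+(e^{\alpha M}-1)|r|/M$. Choosing $\alpha$ with $e^{\alpha M}-1=MT/\|r\|_1$ gives (11). If $\|r\|_1=0$, let $\alpha\to\infty$. ∎

### B. Smooth Hamiltonians

Under Assumption 2, departing from the optimal control has a quadratic cost. We first bound what foresight can gain against such a cost. For a bounded Borel function $f$, a number $\lambda>0$ and a continuous path $\mathbf x$, define

$$S(\mathbf x)=\sup_{v\in L^2}\Big\{\int_0^T[f(t,x_t+k_t^v)-f(t,x_t)]\,dt-\lambda\|v\|^2\Big\}\ \ge0 .$$

The function $f$ is only measurable. Nevertheless, $S$ is of second order in $f$.

**Proposition 1 (Gain from Foresight).** For the uncontrolled path $\mathbf y$:

(a) $\displaystyle \mathbb E\,S(\mathbf y)\le\frac{2T}\lambda\,e^{8T\|f\|_\infty/\lambda}\,\|f\|_2^2$.

(b) $\mathbb E\,S(\mathbf y)^2\le c(\lambda,T)\,\|f\|_\infty^4$, where the constant depends only on $\lambda$ and $T$.

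*Proof.* Put $\alpha=4T/\lambda$ and $\tilde f(t,x)=f(t,x)-\mathbb Ef(t,y_t)$. Let $v$ be any random drift with $\mathbb E\|v\|^2<\infty$. By (4),

$$\mathbb E\tilde f(t,y_t+k^v_t)\le\frac1\alpha\mathrm{Ent}(\mu_t|\gamma_t)+\frac1\alpha\log\mathbb E\,e^{\alpha\tilde f(t,y_t)}.$$

By Theorem 1, the first term integrates over $[0,T]$ to at most $\lambda\mathbb E\|v\|^2$. Since $e^z\le1+z+\frac12z^2e^{|z|}$, the second term is at most $\frac\alpha2e^{2\alpha\|f\|_\infty}\mathbb Ef(t,y_t)^2$.

Now take for $v$ a measurable near-maximizer in the definition of $S$. Its norm is bounded because $f$ is bounded. This proves (a). Part (b) is proved in Appendix B. ∎

**Theorem 3 (Second-Order Accuracy).** Suppose Assumptions 1 and 2 hold. Let $\theta\in(0,1)$, and let $\varphi\in\mathcal C$ have residual $r$ with $\|r\|_\infty\le M$. Then

$$G(\varphi)\le C\,\|r\|_2^{2\theta}\,\|r\|_\infty^{2-2\theta}.\tag{12}$$

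In particular, $G(\varphi)\le C\|r\|_\infty^2$ and $G(\varphi)\le C\|r\|_2^{2\theta}$.

*Proof.* We omit the arguments $(t,x)$ when possible. Put $\chi=\varphi-V$, and write $\mathcal E=\|r\|_2^{2\theta}\|r\|_\infty^{2-2\theta}$. Parts (c) and (d) of Lemma 1 give, for every feedback policy $\pi$,

$$\mathbb E^\pi\int_0^T|\nabla\chi(t,x_t)|^2dt\le C\mathcal E.\tag{13}$$

*Step 1: a quadratic cost of deviation.* For all $u,p,p'$,

$$g(u)+b(u)\cdot p'\le H(p')\le H(p)+\nabla_pH(p)\cdot(p'-p)+\tfrac L2|p'-p|^2.$$

Choosing $p'=p+(b(u)-\nabla_pH(p))/L$ gives

$$H(p)-g(u)-b(u)\cdot p\ge\frac1{2L}|b(u)-\nabla_pH(p)|^2.\tag{14}$$

Hence $b=\nabla_pH(\nabla\varphi)$ along $\pi_\varphi$, and $b=\beta:=\nabla_pH(\nabla V)$ along $\pi_V$. By Lemma 1(b) and Assumption 2, $\beta$ is Lipschitz in $x$ with a constant $L_\beta\le C$. The optimal state $x^*$ is therefore the pathwise solution of

$$dx_t^*=[Ax_t^*+\beta(t,x_t^*)]\,dt+dw_t.$$

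*Step 2: the lower bound.* Along $\pi_\varphi$,

$$\ell_V=H(\nabla V)-H(\nabla\varphi)+\nabla_pH(\nabla\varphi)\cdot\nabla\chi\le\tfrac L2|\nabla\chi|^2.$$

Identity (3) for $V$, together with (13), gives $V(0,x_0)-J(\pi_\varphi)\le C\mathcal E$.

*Step 3: the dual bound.* Define

$$\rho=r+H(\nabla V)-H(\nabla\varphi)+\beta\cdot\nabla\chi,\qquad f=\rho+L|\nabla\chi|^2 .$$

Then $|\rho-r|\le\frac L2|\nabla\chi|^2$. Lemma 1(c) and $\|r\|_\infty\le M$ imply

$$\|f\|_\infty\le C\|r\|_\infty,\qquad\|f\|_2\le C\|r\|_2.\tag{15}$$

For $u\in\mathcal U$ put $z=b(u)-\beta$. The definitions and (14) give

$$r-\ell_\varphi=\rho+z\cdot\nabla\chi-\ell_V\le\rho+z\cdot\nabla\chi-\frac{|z|^2}{2L}\le f-\frac{|z|^2}{4L}.\tag{16}$$

Along $\pi_V$ we have $z=0$ and $\ell_V=0$. So (3) and the equality in (16) give

$$V(0,x_0)=\varphi(0,x_0)+\mathbb E\int_0^T\rho(t,x_t^*)\,dt.$$

Subtract this from (2) and use (16). With $z_t=b(t,x_t,u_t)-\beta(t,x_t)$, we obtain

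$$\begin{aligned}\mathcal D(\varphi)-V(0,x_0)\le{}&\ \mathbb E\sup_{\mathbf u}\Big\{\int_0^T[f(t,x_t)-f(t,x_t^*)]\,dt-\frac{\|z\|^2}{4L}\Big\}\\&+L\,\mathbb E\int_0^T|\nabla\chi(t,x_t^*)|^2dt .\end{aligned}\tag{17}$$

The last term is at most $C\mathcal E$ by (13).

For a fixed noise path, $x-x^*=k^v$ with $v_t=z_t+\beta(t,x_t)-\beta(t,x_t^*)$. Since $|k_t^v|\le\int_0^t(|z_s|+L_\beta|k_s^v|)\,ds$, Gronwall's lemma gives

$$\|v\|\le K\|z\|,\qquad K=1+L_\beta Te^{L_\beta T}.$$

The supremum in (17) is thus at most $S(\mathbf x^*)$, with $\lambda=1/(4LK^2)$. Finally, Lemma 1(d), Proposition 1 and (15) yield

$$\mathbb E\,S(\mathbf x^*)\le C\big(\mathbb E\,S(\mathbf y)\big)^\theta\big(\mathbb E\,S(\mathbf y)^2\big)^{(1-\theta)/2}\le C\mathcal E .$$

Adding the bound from Step 2 proves (12). ∎

**Remark 2.** The number $\varphi(0,x_0)$ generally has an error of first order in $r$. Theorem 3 says that the primal and dual bounds computed from $\varphi$ both improve on it by one order. The norm $\|r\|_2$ can be estimated by simulating the uncontrolled process.

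### C. Evaluating a Suboptimal Policy

We now start from a feedback policy $\pi$ and build the penalty from $V^\pi$, as Andersen and Broadie [22] did for optimal stopping. Define

$$\varepsilon=V(0,x_0)-J(\pi),\qquad \operatorname{gap}(\pi)=\mathcal D(V^\pi)-J(\pi).$$

Weak duality says that $\varepsilon\le\operatorname{gap}(\pi)$. The next theorem is a converse. The policy is only assumed measurable, and it is only assumed nearly optimal from the single starting point $x_0$.

**Theorem 4 (Converse to Weak Duality).** Let $\pi$ be any feedback policy.

(a) Under Assumption 1,
$$\varepsilon\le\operatorname{gap}(\pi)\le\frac{C}{\log(2+1/\varepsilon)}.$$

(b) Under Assumptions 1 and 2, for every $\theta\in(0,1)$,
$$\varepsilon\le\operatorname{gap}(\pi)\le C\varepsilon^\theta .$$

*Proof.* Let $r$ be the residual of $V^\pi$, and let $\pi^+$ be a greedy policy for $V^\pi$. By Lemma 1(b), $0\le r\le M$ for some $M$ depending only on $B$ and $T$. Identity (3) for $V^\pi$ gives $\varepsilon\le MT$ and

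$$\mathbb E^{\pi^+}\!\int_0^Tr(t,x_t)\,dt=J(\pi^+)-J(\pi)\le\varepsilon .$$

By Lemma 1(d), $\|r\|_1\le C\varepsilon^\theta$ for every $\theta\in(0,1)$. Moreover,

$$\operatorname{gap}(\pi)=G(V^\pi)+J(\pi^+)-J(\pi)\le G(V^\pi)+\varepsilon .$$

Part (a) follows from (11), using $\theta=1/2$ and $\varepsilon\le MT$. For (b), we have $\|r\|_2^2\le M\|r\|_1$, so Theorem 3 gives $G(V^\pi)\le C\varepsilon^{\theta^2}$. Since $\theta<1$ is arbitrary, (b) follows. ∎

### D. Examples Showing Sharpness

The exponent in Theorem 4(b) cannot exceed one, by weak duality. We now show that the other two rates are also sharp.

**Proposition 2.**

(a) There are problems satisfying Assumption 1 with $B=1$ and $T=2$, one in each large dimension $n$, and feedback policies with $0<\varepsilon\to0$ as $n\to\infty$, such that
$$\operatorname{gap}(\pi)\ge\frac1{512\log(1/\varepsilon)}.$$

(b) There is a one-dimensional problem satisfying Assumptions 1 and 2, with functions $\varphi_\eta\in\mathcal C$, such that $\|r_{\varphi_\eta}\|_\infty=O(\eta)$ and
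$$\liminf_{\eta\downarrow0}\eta^{-2}\big(\mathcal D(\varphi_\eta)-V(0,x_0)\big)>0.$$

*Proof.* (a) Take $A=0$, $x_0=0$ and $\Lambda=0$. The control is $u=(u^0,u')$, with $u^0\in[0,1]$ and $u'$ in the closed unit ball of $\mathbb R^n$. Let $b=u'$ and $g=u^0$, so the optimal value is $2$. Put

$$m=\sqrt{2\log n},\qquad\tau=\frac1{16m},\qquad E=[1,1+\tau]\times\{x:\max_ix^i\ge m+\tfrac18\}.$$

Let $\pi$ choose $u'=0$ and $u^0=1-\mathbf 1_E$. Then $V^\pi=2-t-\psi$, where

$$\psi(t,\cdot)=\int_t^2P_{s-t}\mathbf 1_E(s,\cdot)\,ds.$$

For large $n$, a union bound gives

$$0<\varepsilon=\psi(0,0)\le\exp\Big(\frac{m^2}2-\frac{(m+1/8)^2}{2(1+\tau)}\Big)\le e^{-m/16}.$$

Let $i$ be the index maximizing $w_1^i$. Consider the anticipating control with $u^0=1$, and with $u'$ equal to the $i$th coordinate vector on $[0,1/4]$ and zero afterwards. By (2),

$$\operatorname{gap}(\pi)\ge\mathbb E\int_0^2[\mathbf 1_E(t,x_t)-u'_t\cdot\nabla\psi(t,x_t)]\,dt .$$

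For $t\le1/4$, the gradient estimate (18) below gives $|\nabla\psi|\le2\tau/\sqrt3$. The second term therefore subtracts at most $0.3\,\tau$.

With probability tending to one, $w_1^i\ge m-1/16$. The index $i$ is independent of the increments after time $1$, and $\tau\to0$. So, with probability tending to one, we also have $w_t^i\ge w_1^i-1/16$ throughout $[1,1+\tau]$. On both events, $x_t^i=w_t^i+1/4\ge m+1/8$ throughout that interval. For large $n$, therefore,

$$\operatorname{gap}(\pi)\ge\frac\tau2=\frac1{32m}\ge\frac1{512\log(1/\varepsilon)}.$$

(b) Take $A=0$, $x_0=0$, $T=1$, $\mathcal U=[-1,1]$, $b=u$, $g=-u^2/2$ and $\Lambda=0$. Then $V=0$. Let $\varphi_\eta=\eta(1-t)\sin x$, whose residual is $O(\eta)$ uniformly.

For a constant control $u$, write the penalty as $\eta N(u)$. Its pathwise formula shows that $N$, $N'$ and $N''$ are bounded by a deterministic constant. For deterministic $u$, Lemma 1(a) gives

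$$N(u)=\int_0^1(1-t)\cos(w_t+ut)\,dw_t.$$

Thus $\mathbb EN(0)=0$, and $N'(0)=-\int_0^1t(1-t)\sin(w_t)\,dw_t$ has positive variance. For small $\eta$, the anticipating constant control $u=-\eta N'(0)$ lies in $\mathcal U$. It gives

$$\mathcal D(\varphi_\eta)\ge\mathbb E\big[-\tfrac12u^2-\eta N(u)\big]=\tfrac12\eta^2\,\mathbb EN'(0)^2+O(\eta^3).\qquad∎$$

## IV. Conclusion

For drift-controlled diffusions with additive noise, perfect foresight gives the controller only limited access to the states where an approximation is poor, and this limit does not weaken as the dimension grows. With a smooth Hamiltonian, the dual bound is second-order accurate, and a policy's own gap measures its suboptimality up to an arbitrarily small loss in the exponent. Without smoothness, the gap can be as large as a constant times $1/\log(1/\varepsilon)$, so a large gap is then much weaker evidence against the policy.

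Three questions remain. We have not proved the endpoint $\theta=1$ in Theorems 3 and 4. Identity (8) uses additive noise, so the results do not cover the state-dependent volatility allowed in [5], or controlled volatility. Finally, we have estimated the accuracy of the continuous-time dual bound, and have not addressed the cost of solving its inner problem.

## Appendix

### A. Proof of Lemma 1

For a bounded Borel function $\psi$ and a unit vector $a$, Gaussian integration by parts (Bismut's formula) gives

$$a\cdot\nabla P_t\psi(x)=\frac1t\,\mathbb E\Big[\psi(y_t)\int_0^te^{sA}a\cdot dw_s\,\Big|\,y_0=x\Big].$$

For Lipschitz $\psi$ we also have $a\cdot\nabla P_t\psi=P_t(\nabla\psi\cdot e^{tA}a)$. Since $\|e^{tA}\|\le1$, these formulas imply

$$|\nabla P_t\psi|\le t^{-1/2}\sup|\psi|,\qquad\operatorname{Lip}(\nabla P_t\psi)\le t^{-1/2}\operatorname{Lip}(\psi).\tag{18}$$

They also give $|\nabla P_t\Lambda|\le B$ and, under Assumption 2, $\operatorname{Lip}(\nabla P_t\Lambda)\le L$. In particular, every $\varphi\in\mathcal C$ has a bounded gradient on $[0,T)\times\mathbb R^n$.

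(a) If $q$ is smooth with compact support, Itô's formula gives

$$d\varphi(t,y_t)=-q(t,y_t)\,dt+\nabla\varphi(t,y_t)\cdot dw_t.\tag{19}$$

A bounded Borel $q$ is the almost everywhere limit of a uniformly bounded sequence of such functions. The transition laws have densities, so the corresponding functions $\varphi$ and their gradients converge pointwise. The gradients stay bounded by (18). Hence (19) holds for all $\varphi\in\mathcal C$.

For a non-anticipative strategy, $w+\int b\,dt$ is a Brownian motion under an equivalent measure. Under that measure, $x$ solves the uncontrolled equation. Formula (19) then gives the stated expression for $h_\varphi$, and taking expectations gives (3).

(b) Let $F(t,x,p)$ be either $H(t,x,p)$ or $g(t,x,\pi(t,x))+b(t,x,\pi(t,x))\cdot p$. In both cases, $F$ is $B$-Lipschitz in $p$ and $|F(t,x,0)|\le B$. Choose $c=c(B)$ with

$$B\int_0^\infty s^{-1/2}e^{-cs}\,ds\le\tfrac12.$$

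On bounded Borel vector fields, use the norm $[p]=\sup e^{-c(T-t)}|p(t,x)|$, and define

$$(\Gamma p)(t,\cdot)=\nabla P_{T-t}\Lambda+\int_t^T\nabla P_{s-t}\big[F(s,\cdot,p(s,\cdot))\big]\,ds .$$

By (18), $\Gamma$ is a contraction with ratio $1/2$, and $[\Gamma0]\le B(1+2\sqrt T)$. Its iterates from $0$ are therefore bounded by some $M_1=M_1(B,T)$, and converge uniformly to a fixed point $p$. The choice $q=F(t,x,p(t,x))$ defines $V$ or $V^\pi$, with gradient $p$.

Suppose Assumption 2 holds and $F=H$. If an iterate $p(s,\cdot)$ has Lipschitz constant $l(s)$, then $H(s,\cdot,p(s,\cdot))$ has Lipschitz constant at most $L(1+M_1)+Bl(s)$. By (18), the bound

$$l(t)\le2L\big(1+2\sqrt T(1+M_1)\big)e^{c(T-t)}$$

is preserved by $\Gamma$. It passes to the limit $\nabla V$.

(c) Put $\chi=\varphi-V$, $r=r_\varphi$ and $\psi=H(\nabla\varphi)-H(\nabla V)-r$. Then

$$\chi(t,\cdot)=\int_t^TP_{s-t}\psi(s,\cdot)\,ds,\qquad|\psi|\le B|\nabla\chi|+|r|.$$

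By (18), $[\nabla\chi]\le\frac12[\nabla\chi]+2\sqrt T\|r\|_\infty$. This proves the case $p=\infty$.

For $p=2$, let $c'=2B^2+1$. By (19), $d\chi(t,y_t)=-\psi\,dt+\nabla\chi\cdot dw_t$. Apply Itô's formula to $e^{c't}\chi(t,y_t)^2$ and use $\chi(T,\cdot)=0$:

$$\mathbb E\int_0^Te^{c't}\big(c'\chi^2+|\nabla\chi|^2\big)\,dt\le2\,\mathbb E\int_0^Te^{c't}|\chi\psi|\,dt .$$

Since $2|\chi\psi|\le c'\chi^2+\frac12|\nabla\chi|^2+r^2$, we obtain $\|\nabla\chi\|_2^2\le2e^{c'T}\|r\|_2^2$.

(d) By Girsanov's theorem, the density $Z$ of the first law with respect to the second satisfies $\mathbb E_2Z^p\le e^{p(p-1)B^2T/2}$ for $p\ge1$. Hölder's inequality gives

$$\mathbb E_2[ZF]\le(\mathbb E_2F)^\theta\big(\mathbb E_2[Z^{1/(1-\theta)}F]\big)^{1-\theta}.$$

Apply Cauchy–Schwarz to the last factor. ∎

### B. Proof of Proposition 1(b)

Put $\eta=\|f\|_\infty$, and assume $\eta>0$. Let $(\mathcal F_t)$ be the augmented filtration of $w$. For $R>0$ and $0\le s\le t\le T$, define

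$$D_{s,t}(R)=\sup_{\|v\|\le R}\Big|\int_s^t[f(\tau,y_\tau+k_\tau^v)-f(\tau,y_\tau)]\,d\tau\Big|.$$

*Step 1: a conditional estimate.* We show that

$$\mathbb E[D_{s,T}(R)\,|\,\mathcal F_s]\le K:=40\,TR\eta.\tag{20}$$

Use the Markov property and take $s$ as the new time origin. The remaining horizon is $T'=T-s$. The perturbation then has the form $e^{tA}\xi+k_t^v$, where $|\xi|\le\sqrt TR$ and $\|v\|\le R$. Here $\xi$ is the displacement accumulated before time $s$.

Let $(\xi,v)$ be any random pair satisfying these bounds, and let $\mu_t$ be the law of $y_t+e^{tA}\xi+k_t^v$. For $0<a\le T'/2$, define

$$\tilde v_t=v_t+a^{-1}e^{tA}\xi\,\mathbf 1_{\{t\le a\}}.$$

Then $k_t^{\tilde v}=e^{tA}\xi+k_t^v$ for $t\ge a$, and $\|\tilde v\|\le2R\sqrt{T/a}$. Theorem 1 holds for every starting point, and it gives

$$\int_a^{2a}\mathrm{Ent}(\mu_t|\gamma_t)\,dt\le32R^2T.$$

By Pinsker's inequality and Cauchy–Schwarz,

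$$\int_a^{2a}\Big|\int f(t,\cdot)\,d(\mu_t-\gamma_t)\Big|\,dt\le\eta\int_a^{2a}\sqrt{2\,\mathrm{Ent}(\mu_t|\gamma_t)}\,dt\le8\eta R\sqrt{aT}.$$

Summing over $a=2^{-j}T'$, $j\ge1$, bounds the integral over $(0,T')$ by $20TR\eta$. Choose $(\xi,v)$ to be a measurable near-maximizer for $f$, and then one for $-f$. Both one-sided suprema are nonnegative, so adding the two estimates proves (20).

*Step 2: higher moments.* The process $Y_t=D_{0,t}(R)$ is adapted, bounded and continuous, with $Y_0=0$. It satisfies $|Y_T-Y_t|\le D_{t,T}(R)$. Thus (20) gives

$$\mathbb E[\,|Y_T-Y_\sigma|\,|\,\mathcal F_\sigma]\le K$$

for deterministic $\sigma$. By discrete approximation from above, the same holds for all stopping times $\sigma\le T$. The continuous martingale $N_t=\mathbb E[Y_T|\mathcal F_t]$ therefore satisfies

$$|N_0|\le K,\qquad\mathbb E[\,|N_T-N_\sigma|\,|\,\mathcal F_\sigma]\le2K.$$

The John–Nirenberg inequality [23, Section 2.1] states that the second bound implies $\|N_T-N_0\|_{L^p}\le c_pK$ for every $p<\infty$, with $c_p$ depending only on $p$. Consequently,

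$$\|D_{0,T}(R)\|_{L^p}\le40(c_p+1)\,TR\eta.\tag{21}$$

*Step 3: summing over scales.* Let $R_j=2^j\eta$ and $D_j=D_{0,T}(R_j)$. If $\|v\|\le R_0$, the expression defining $S(\mathbf y)$ is at most $D_0$. If $R_{j-1}<\|v\|\le R_j$, it is at most $D_j-\lambda R_j^2/4$. Using $((D-a)^+)^2\le D^6/a^4$ for $D\ge0$ and $a>0$, followed by (21), we obtain

$$\mathbb E\,S(\mathbf y)^2\le\mathbb ED_0^2+\sum_{j\ge1}\frac{\mathbb ED_j^6}{(\lambda R_j^2/4)^4}\le c(\lambda,T)\,\eta^4\Big(1+\sum_{j\ge1}4^{-j}\Big).$$

This proves Proposition 1(b). ∎
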